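\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{itheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\kk}{\Bbbk}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\RAlt}{\mathrm{RAlt}}

\begin{document}

\title{Free right alternative algebras and their growth}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We reduce the description of free right alternative algebras to that of one space of multiplication operators, which we estimate from both sides. It follows that the non-Koszul operad of right alternative algebras grows faster than the operad of all commutative nonassociative algebras, and that the free algebra on two generators has an irrational Hilbert series and a non-solvable alternator ideal.
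\end{abstract}

\maketitle

\section{Introduction}

An algebra is called right alternative if it satisfies the identity $(ab)b=a(bb)$. In terms of the associator $(a,b,c)=(ab)c-a(bc)$, and away from characteristic two, this means that
 \[
(a_1,a_2,a_3)+(a_1,a_3,a_2)=0.
 \]
These algebras include the octonions, and they are one of the oldest examples of associator dependent algebras. Bremner and Dotsenko \cite{BD} determined which operads of associator dependent algebras are Koszul. For those, the dimensions of components come from inverting an explicit power series. They left the study of the remaining operads as an open direction. The operad $\RAlt$ of right alternative algebras is among the remaining ones, as was shown by Dzhumadildaev and Zusmanovich \cite{DZ}, who also found by computer that its first dimensions are
 \[
1,\ 2,\ 9,\ 60,\ 530,\ 5820
 \]
(the last one modulo several primes). As far as we know, neither the structure of the free algebras nor their growth has been described beyond such calculations. In this paper we prove a structure theorem for free right alternative algebras, valid in all degrees, and use it to study their growth.

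Our approach replaces the free algebra $F$ on a vector space $V$ by an associative algebra, the special universal envelope $B$ of the Jordan algebra of $F$. It turns out that $F$ is a free $B$-module. The algebra $B$ carries an involution, and it has a right ideal $I$ consisting of the operators that annihilate an adjoined unit. Comparing $I$ with the left ideal $I^*$, we express $B$ through its own components of smaller degree and the intersection $C=I\cap I^*$, which we call the \emph{core}. We then bound the core from below using a Grassmann quotient of $B$, and from above using a theorem of Cohn. No computer calculations are needed.

\medskip

We collect our results in one statement. The superscript ``$-$'' denotes the skew part with respect to reversal.

\begin{itheorem}[Th.~\ref{th:main}, Th.~\ref{th:growth}, Th.~\ref{th:rank}, Th.~\ref{th:solv}]
Over any field of characteristic different from two, the following hold.
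\begin{itemize}
\item There are explicit isomorphisms
 \[
F\cong V\otimes B,\qquad B\cong T(V)\ \oplus\ T(V)\otimes\bigl((V\otimes B\otimes V)^-\oplus C\bigr)\otimes T(V),
 \]
which produce a basis of $F$ from a basis of the core. In particular,
 \[
\sum_{n\ge1}\frac{\dim\RAlt(n)}{n!}\,t^n=t\,\frac{1-t+f_C(t)}{1-2t+t^2/2},
 \]
where $f_C$ is the Poincar\'e series of the core.
\item The limit $\gamma=\lim_{n\to\infty}\bigl(\dim\RAlt(n)/n!\bigr)^{1/n}$ exists, and $2.1<\gamma<2.46$.
\item The free right alternative algebra on $d\ge2$ generators has exponential growth rate greater than $5d/3$, and its Hilbert series is not rational.
\item The alternator ideal of the free right alternative algebra on two generators is not solvable.
\end{itemize}
\end{itheorem}

For comparison, the same limit equals $1$ for the associative operad and $2$ for the operad of all commutative nonassociative algebras, whose dimensions are $(2n-3)!!$.

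The relationship between right alternative algebras and special Jordan algebras goes back to Albert \cite{Al}. The simplest elements of $I$, the operators $R_{ab}-R_aR_b$, and their reversals are standard tools of the structure theory, see \cite{Th} and \cite[Ch.~16]{ZSSS}. Our Proposition~\ref{prop:free} is modelled on the fact that a free pre-Lie algebra is a free module over the enveloping algebra of its Lie algebra \cite{CL}. Bases of free algebras have been studied in much smaller varieties, such as metabelian ones \cite{Ku}. The alternator ideal, that is, the ideal generated by all $(a,a,b)$, was studied by Hentzel \cite{He} and by Skosyrskii \cite{Sk}, who placed it inside the McCrimmon radical of the Jordan algebra. In a free algebra of infinite rank it is not solvable, because of the simple non-alternative algebra of Mikheev \cite{Mi}. Known results on related classes might suggest a better behaviour in finite rank: the alternator ideal of a finitely generated binary $(-1,1)$-algebra is nilpotent \cite{Pc}, and so is the radical of a free alternative algebra in characteristic zero \cite{ZS}.

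We do not compute the core, so we obtain neither a closed formula for $\dim\RAlt(n)$ nor the exact value of $\gamma$. The symmetric part of the core measures the difference between the symmetric elements of $B$ and the Jordan ones. Determining it seems to be the main obstacle to a complete answer.

\section{Conventions and preliminary results}

The ground field $\kk$ has characteristic different from two. We write $a\circ b=ab+ba$. For a vector space $M$ with an involution, $M^+$ and $M^-$ denote its symmetric and skew parts.

We fix a finite or countable set $X=\{x_1,x_2,\ldots\}$ with linear span $V$. All spaces below are graded by multidegree in $X$, and all subspaces that we choose are graded. We denote by $h_M$ the multigraded Hilbert series of $M$, and we put $p_1=\sum x_i$, $p_2=\sum x_i^2$, $e_2=\sum_{i<j}x_ix_j$. For countable $X$, we also use the Poincar\'e series
 \[
f_M(t)=\sum_{n\ge0}\frac{\dim M(n)}{n!}\,t^n,
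 \]
where $M(n)$ is the component of multidegree $x_1\cdots x_n$. Our Hilbert series are symmetric functions, and $f_M$ is obtained from $h_M$ by the ring homomorphism that sends $p_1$ to $t$ and the other power sums to zero. Thus $f_{M\otimes N}=f_Mf_N$, and $f_{\Lambda^kM}=f_M^k/k!$ if $M$ vanishes in degree zero. The sign $\preccurlyeq$ stands for a coefficientwise inequality.

We shall use the following count. Suppose that an involution of a triple tensor product exchanges the outer factors. A multilinear component of this product is a direct sum indexed by the pairs of sets of variables used by the outer factors. The involution exchanges these summands in pairs, except for the one where both sets are empty.

Let $F$ be the free right alternative algebra on $X$, without a unit, so that $F(n)=\RAlt(n)$. Its square $F^2$ is the sum of components of degree at least two. The special universal envelope of the Jordan algebra $(F,\circ)$ is the unital associative algebra
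 \[
B=T(F)/(a\otimes b+b\otimes a-a\circ b).
 \]
We denote by $r\colon F\to B$ the canonical map, by $J$ its image, and by $\mm$ the augmentation ideal of $B$. For $x\in V$, we write $x$ instead of $r(x)$. The algebra $B$ has a unique involution $u\mapsto u^*$ that fixes $J$ pointwise.

The linearized identity $(ab)c+(ac)b=a(b\circ c)$ makes the unital hull $\kk\oplus F$ into a right $B$-module, with $a\cdot r(b)=ab$.

\begin{proposition}\label{prop:free}
The map $V\otimes B\to F$, $x\otimes u\mapsto x\cdot u$, is an isomorphism of right $B$-modules.
\end{proposition}

\begin{proof}
Every nonassociative monomial has the form $x\cdot r(a_1)\cdots r(a_k)$, so the map is surjective. Equip $F\oplus(V\otimes B)$ with the product
 \[
(a,m)(b,m')=(ab,\,m\,r(b)).
 \]
This algebra is right alternative, since $r(b)^2=r(bb)$. The homomorphism from $F$ to it that sends $x\in V$ to $(x,x\otimes1)$ has the form $a\mapsto(a,\partial a)$, where $\partial(ab)=\partial(a)r(b)$. Hence $\partial(x\cdot u)=x\otimes u$, and our map is injective.
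\end{proof}

Let $\pi\colon B\to\kk\oplus F$ be the map $u\mapsto1\cdot u$, and let $I$ be its kernel. This is a right ideal concentrated in degrees at least two. The map $\pi$ restricts to a bijection $J\to F$, because $\pi r(a)=a$. By Proposition~\ref{prop:free}, it also restricts to a bijection $VB\to F$. Therefore
\begin{equation}\label{eq:split}
\mm=J\oplus I=VB\oplus I=BV\oplus I^*,
\end{equation}
and the multiplication maps $V\otimes B\to VB$ and $B\otimes V\to BV$ are bijective.

\begin{definition}
The \emph{core} of $F$ is the subspace $C=I\cap I^*$ of $B$.
\end{definition}

The core is stable under the involution. Since $J\subset B^+$ and $B^+\cap I=C^+$, we have
\begin{equation}\label{eq:sym}
B^+=\kk\oplus J\oplus C^+.
\end{equation}

We shall also need Jordan generators of $F$. Put
 \[
Y=F/(F\circ F)=V\oplus W,\qquad\text{where } W=F^2/(F\circ F).
 \]
By the presentation of $B$, its quotient by the ideal generated by $r(F\circ F)$ is the exterior algebra of $Y$. We denote the quotient map by
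 \[
\varphi\colon B\to\Lambda(Y).
 \]
As $\mm=J+\mm^2$ and $r(F\circ F)\subset\mm^2$, this map identifies $\mm/\mm^2$ with $Y$. In particular, $J\cap\mm^2=r(F\circ F)$, and the involution acts trivially on $B/\mm^2$. From \eqref{eq:split}, we get $\mm^2=V\mm\oplus I\mm$, so
\begin{equation}\label{eq:gen}
I\cap\mm^2=I\mm,\qquad I/I\mm\cong W.
\end{equation}

Finally, we recall a theorem of Cohn \cite{Co}, see also \cite[Ch.~3]{ZSSS}. In a free associative algebra on ordered letters $y_i$, the elements fixed by reversal form a unital Jordan algebra generated by the letters and by the \emph{tetrads}
 \[
y_{i_1}y_{i_2}y_{i_3}y_{i_4}+y_{i_4}y_{i_3}y_{i_2}y_{i_1},\qquad i_1<i_2<i_3<i_4.
 \]

\section{The special universal envelope}

\subsection{An exact sequence}

Let $E=V\otimes B\otimes V$, with the involution $(x\otimes u\otimes y)^*=y\otimes u^*\otimes x$. Let $\nu\colon\mm\to B\otimes V$ be the projection onto $BV$ along $I^*$ given by \eqref{eq:split}. Since $F^2=V\cdot\mm\cong V\otimes\mm$, we may define a linear map
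 \[
\mu\colon F^2\to E,\qquad\mu(x\cdot u)=x\otimes\nu(u).
 \]

\begin{proposition}\label{prop:mu}
The map $\mu$ is surjective, and its kernel is $V\cdot I^*$. For $x,y\in V$ and $u,v\in B$, we have
\begin{equation}\label{eq:mu}
\mu\bigl((x\cdot u)(y\cdot v)\bigr)=x\otimes uv^*\otimes y.
\end{equation}
Moreover, the map $\mu\pi\colon\mm^2\to E$ is surjective and commutes with the involutions.
\end{proposition}

\begin{proof}
The first claim is immediate from the definition. For $b=y\cdot v$, we have $r(b)-yv\in I$, and so $r(b)-v^*y\in I^*$. As $I^*$ is a left ideal, $\nu(u\,r(b))=uv^*\otimes y$, which gives \eqref{eq:mu}.

The space $\mm^2$ is spanned by the elements $g=r(a)\,w\,r(b)$ with $a=x\cdot u$, $b=y\cdot v$, $w\in B$. We have $\pi(g)=(a\cdot w)b$ and $\pi(g^*)=(b\cdot w^*)a$. Thus $\pi(\mm^2)=F^2$, and by \eqref{eq:mu},
 \[
\mu\pi(g)=x\otimes uwv^*\otimes y,\qquad\mu\pi(g^*)=y\otimes vw^*u^*\otimes x=\mu\pi(g)^*.\qedhere
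 \]
\end{proof}

The next statement is the key step of the paper.

\begin{proposition}\label{prop:exact}
The formula $\delta(z)=\mu\pi(z^*)$ defines an exact sequence
 \[
0\longrightarrow IV\oplus C\longrightarrow I\overset{\delta}{\longrightarrow}E^-\longrightarrow0.
 \]
For $x,y\in V$ and $u\in B$, the element
 \[
\zeta(x,u,y)=r\bigl((x\cdot u)y\bigr)-xuy
 \]
belongs to $I$, and $\delta(\zeta(x,u,y))=x\otimes u\otimes y-y\otimes u^*\otimes x$.
\end{proposition}

\begin{proof}
The map $\delta$ is defined, since $I$ vanishes in degrees less than two. The projection of $\mm=J+\mm^2$ onto $I$ along $J$ is $g\mapsto g-r\pi(g)$, so every element of $I$ has the form $z=g-r\pi(g)$ with $g\in\mm^2$. For such an element, $\pi(z^*)=\pi(g^*)-\pi(g)$, and
 \[
\delta(z)=\mu\pi(g)^*-\mu\pi(g).
 \]
By Proposition~\ref{prop:mu}, the image of $\delta$ is $E^-$. Taking $g=-xuy$ gives the claim about $\zeta(x,u,y)$.

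We have $\delta(z)=0$ if and only if $\pi(z^*)=\sum x_i\cdot z_i^*$ for some $z_i\in I$. This equality says that $z^*-\sum x_iz_i^*\in I$, or equivalently that $z-\sum z_ix_i\in I^*$. The latter element lies in $I$ in any case. Thus $\ker\delta=IV+C$. The sum is direct because $BV\cap I^*=0$.
\end{proof}

\subsection{Estimates for the core}

We choose a complement $Z$ of $I\mm$ in $I$. Then $I=ZB$, and $Z\cong W$ by \eqref{eq:gen}. Let $\mu^-\colon F^2\to E^-$ be the skew part of $\mu$. By \eqref{eq:mu}, we have $\mu(ba)=\mu(ab)^*$, so $\mu^-$ vanishes on $F\circ F$ and induces a surjection
\begin{equation}\label{eq:WE}
W\twoheadrightarrow E^-.
\end{equation}
Note that $f_{E^-}=t^2f_B/2$.

\begin{proposition}[Lower bounds]\label{prop:lower}
We have
 \[
f_W\succcurlyeq\tfrac12t^2f_B,\qquad f_C\succcurlyeq e^t\bigl(e^{f_W}-1-f_W\bigr).
 \]
\end{proposition}

\begin{proof}
The first inequality follows from \eqref{eq:WE}. Since $I$ is a right ideal and $I^*$ is a left ideal, $C$ contains $II^*=ZBZ^*$. Filter $\Lambda(Y)$ by the powers of its augmentation ideal. If $z\in Z$ corresponds to $w\in W$, then both $\varphi(z)$ and $\varphi(z^*)$ are congruent to $w$ modulo $\Lambda^{\ge2}(Y)$. As $\varphi$ is surjective, the associated graded space of $\varphi(C)$ contains
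 \[
W\wedge\Lambda(Y)\wedge W=\Lambda(V)\otimes\Lambda^{\ge2}(W),
 \]
which gives the second inequality.
\end{proof}

\begin{proposition}[Upper bounds]\label{prop:upper}
We have
 \[
f_W\preccurlyeq\tfrac12t^2f_B+f_{C^+},\qquad
f_{C^-}\preccurlyeq\tfrac12f_W^2f_B,\qquad
f_{C^+}\preccurlyeq\tfrac1{48}(t+f_W)^4(f_B^2+1).
 \]
\end{proposition}

\begin{proof}
For the first inequality, we bound the kernel of \eqref{eq:WE}. Put $S=(\mm^2)^+$. Suppose that $a\in F^2$ and $\mu^-(a)=0$. Write $a=\pi(g^+)+\pi(g^-)$ with $g^\pm\in(\mm^2)^\pm$. By Proposition~\ref{prop:mu}, we have $\mu\pi(g^-)=\mu^-(a)=0$, so $\pi(g^-)\in V\cdot I^*$. For $x\in V$ and $z\in I$, we have
 \[
x\cdot z^*=\pi(xz^*+zx)\in\pi(S).
 \]
Hence $\ker\mu^-\subset\pi(S)$. Since $\pi(J\cap S)=F\circ F$, the kernel of \eqref{eq:WE} is a subquotient of $S/(J\cap S)$. This space embeds in $B^+/(\kk\oplus J)$, which is isomorphic to $C^+$ by \eqref{eq:sym}.

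For the second inequality, let $c\in C^-$. Skew elements lie in $\mm^2$, so by \eqref{eq:gen} and \eqref{eq:split},
 \[
c\in I\mm=IV+II^*.
 \]
Both $c$ and $II^*$ lie in $I^*$, and $BV\cap I^*=0$. It follows that $c\in II^*=ZBZ^*$. The map $z\otimes u\otimes z'\mapsto zuz'^*$ from $Z\otimes B\otimes Z$ onto $ZBZ^*$ commutes with the involutions, where $(z\otimes u\otimes z')^*=z'\otimes u^*\otimes z$. Thus $C^-$ is the image of $(Z\otimes B\otimes Z)^-$, whose Poincar\'e series is $f_W^2f_B/2$.

For the third inequality, lift a multihomogeneous basis of $Y$ to $J$, and order it. These elements generate $B$, so $B^+$ is the image of the space of elements of the free associative algebra on them that are fixed by reversal. Let $\Theta$ be the vector space with a basis indexed by the tetrads in these elements, so that $f_\Theta=(t+f_W)^4/24$. A Jordan monomial in letters and tetrads either involves no tetrads and lies in $\kk\oplus J$, or is a symmetric element of the ideal generated by the tetrads. By Cohn's theorem, $C^+\cong B^+/(\kk\oplus J)$ is therefore a quotient of $(B\otimes\Theta\otimes B)^+$, where $(u\otimes\theta\otimes v)^*=v^*\otimes\theta\otimes u^*$. The Poincar\'e series of that space is $f_\Theta(f_B^2+1)/2$.
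\end{proof}

\begin{remark}
The core is a subalgebra of $B$, and its quotient by the ideal generated by $C^+$ has zero cube. Indeed, the involution acts on that quotient by $-1$, so the quotient is both associative and anticommutative.
\end{remark}

\section{Free right alternative algebras}

\subsection{Main theorem}

Let $L\subset I$ be a subspace spanned by elements $\zeta(x,u,y)$ that is mapped by $\delta$ isomorphically onto $E^-$. For example, in multilinear components we take the elements $\zeta(x_i,u,x_j)$ with $i<j$.

\begin{theorem}\label{th:main}
The action map $V\otimes B\to F$ and the multiplication map
 \[
T(V)\ \oplus\ T(V)\otimes(L\oplus C)\otimes T(V)\longrightarrow B
 \]
are bijective. The multigraded Hilbert series of $F$ and the Poincar\'e series of the operad $\RAlt$ are
\begin{gather}
h_F=p_1h_B=p_1\,\frac{1-p_1-p_2+h_C-p_2h_{C^+}}{1-2p_1+e_2+p_1p_2},\label{eq:h}\\
f_F=tf_B=t\,\frac{1-t+f_C}{1-2t+t^2/2}.\label{eq:f}
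\end{gather}
\end{theorem}

\begin{proof}
The first map is bijective by Proposition~\ref{prop:free}. By \eqref{eq:split}, we have $B=(\kk\oplus I)\oplus VB$ with $VB\cong V\otimes B$. Induction on the degree shows that multiplication $T(V)\otimes(\kk\oplus I)\to B$ is bijective. By Proposition~\ref{prop:exact}, we have $I=(L\oplus C)\oplus IV$ with $IV\cong I\otimes V$. The same induction shows that multiplication $(L\oplus C)\otimes T(V)\to I$ is bijective. This proves the claim about the second map, and gives
 \[
(1-p_1)^2h_B=1-p_1+h_C+h_{E^-}.
 \]
The involution of $E$ exchanges $x_i\otimes B\otimes x_j$ and $x_j\otimes B\otimes x_i$, so $h_{E^-}=e_2h_B+p_2h_{B^-}$. By \eqref{eq:sym},
 \[
h_{B^-}=h_B-1-p_1h_B-h_{C^+}.
 \]
Substituting these expressions and using $p_1^2-p_2=2e_2$, we obtain \eqref{eq:h}. Formula \eqref{eq:f} is its specialization.
\end{proof}

Explicitly, suppose that bases of the multilinear components of the core are given. Then a basis of a multilinear component of $B$ consists of the multilinear elements
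 \[
w,\qquad w\,c\,w',\qquad w\,\zeta(x_i,u,x_j)\,w'\quad(i<j).
 \]
Here $w,w'$ are possibly empty words in $X$, the element $c$ is a basis element of the core, and $u$ is a basis element of $B$ of smaller degree. Applying basis elements of $B$ to generators, we get a basis of $\RAlt(n)$.

\subsection{Growth of the operad}

\begin{theorem}\label{th:growth}
The limit $\gamma=\lim_{n\to\infty}\bigl(\dim\RAlt(n)/n!\bigr)^{1/n}$ exists, and
 \[
2.1<\gamma<2.46.
 \]
The Poincar\'e series of $\RAlt$ converges at $t=1/\gamma$.
\end{theorem}

\begin{proof}
Write $b=f_B=\sum b_nt^n$, so that $b_n=\dim\RAlt(n+1)/(n+1)!$. We have $b_n\ge1$, since $T(V)\subset B$. The sequence $b_n$ grows at most exponentially, since $\RAlt$ is a quotient of the magmatic operad.

\emph{Existence of the limit.} By Proposition~\ref{prop:lower},
 \[
b\succcurlyeq f_C\succcurlyeq\tfrac12f_W^2\succcurlyeq\tfrac18t^4b^2.
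 \]
Thus $b_{m+n+4}\ge b_mb_n/8$, that is, the sequence $b_{n-4}/8$, $n\ge4$, is supermultiplicative. By Fekete's lemma, the limit $\gamma$ exists. For $0<t<1/\gamma$, the same inequality gives $b(t)\le8/t^4$. Hence $b$ converges at $1/\gamma$.

\emph{Lower bound.} Suppose that $\gamma\le2.1$. Then $b$ converges at $t=10/21$, and so does $f_C\preccurlyeq b$. Let $s$ be the value of $t^2b/2$ at that point. We have
 \[
(1-2t+t^2/2)\,b(t)=1.42\,s,\qquad e^t>1.6.
 \]
Formula \eqref{eq:f} and Proposition~\ref{prop:lower} now give
 \[
1.42\,s-1.6\,(e^s-1-s)\ge1-t=\tfrac{11}{21}>0.52.
 \]
The left hand side is maximal for $e^s=1.8875$, where it is equal to $3.02\ln1.8875-1.42<0.51$. This is a contradiction.

\emph{Upper bound.} Put $w=f_W$, $\tau=f_{C^+}$, and $\Delta=1-2t+t^2/2$. We have $\Delta=(1-\alpha t)(1-\beta t)$ with $\alpha,\beta=1\pm1/\sqrt2$, and
 \[
\frac{1-t}{\Delta}=\frac12\Bigl(\frac1{1-\alpha t}+\frac1{1-\beta t}\Bigr).
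 \]
Thus $1/\Delta$ and $(1-t)/\Delta$ have non-negative coefficients and converge at $t_0=0.408$. By \eqref{eq:f} and Proposition~\ref{prop:upper},
\begin{equation}\label{eq:system}
\tau\preccurlyeq\frac{(t+w)^4(b^2+1)}{48},\qquad
w\preccurlyeq\frac{t^2b}2+\tau,\qquad
b\preccurlyeq\frac{1-t}{\Delta}+\frac{\tau+w^2b/2}{\Delta}.
\end{equation}
We claim that, for each $n$, the truncations of $\tau$, $w$, $b$ at degree $n$ take values at most $0.035$, $0.26$, $2.7$ at $t_0$. This is clear for $n=0$.

The series $w$ has no constant term. Hence the terms of degree at most $n$ in the right hand sides of \eqref{eq:system} involve only the coefficients of $w$ and $b$ of degree less than $n$, and the first right hand side does not involve $\tau$. We may therefore treat $\tau$, $w$, $b$ in this order, and the induction step amounts to the inequalities
\begin{gather*}
\tfrac1{48}\cdot0.668^4\cdot(2.7^2+1)<0.035,\qquad
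\tfrac12\cdot0.408^2\cdot2.7+0.035<0.26,\\
\frac{0.592+0.035+\frac12\cdot0.26^2\cdot2.7}{0.267232}<2.7.
\end{gather*}
So $b$ converges at $t_0$, and $\gamma\le1/0.408<2.46$.
\end{proof}

\begin{remark}
If the inequalities \eqref{eq:system} are replaced by equalities, we get
 \[
\tau=\tfrac1{24}t^4+\tfrac18t^5+O(t^6),\qquad \tfrac12w^2b=\tfrac18t^4+\tfrac38t^5+O(t^6).
 \]
The resulting upper bounds for $\dim\RAlt(n)$, $n\le6$, are $1,2,9,60,530,5820$. These are exactly the values computed in \cite{DZ}, which gives an independent check of Theorem~\ref{th:main} and Proposition~\ref{prop:upper}.
\end{remark}

\subsection{Application to finitely generated algebras}

From now on, $X$ has $d\ge2$ elements, and we specialize Hilbert series by setting $x_i=t$ for all $i$. We write $M_n$ for the component of $M$ of total degree $n$.

\begin{theorem}\label{th:rank}
We have $\limsup_{n\to\infty}(\dim F_n)^{1/n}>5d/3$. The Hilbert series of $F$ converges at its radius of convergence, and so it is not rational.
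\end{theorem}

\begin{proof}
Let $\rho>0$ be the common radius of convergence of $h_F$ and $h_B$. By \eqref{eq:h},
 \[
\Bigl(1-2dt+\tbinom d2t^2+d^2t^3\Bigr)h_B=1-dt-dt^2+h_C-dt^2h_{C^+}.
 \]
Suppose that $h_B$ converges at $t=3/(5d)$. At that point, the factor on the left equals $-\frac1{50}+\frac9{250d}<0$. On the right, $1-dt-dt^2>0$, and $h_C\ge dt^2h_{C^+}$ because $dt^2<1$. This is impossible, so $h_B$ diverges at $3/(5d)$. In particular, $\rho<1$.

By \eqref{eq:WE}, we have $h_W\succcurlyeq t^2h_B$. Using the surjection $\varphi$, we see that
 \[
h_B\succcurlyeq h_W,\qquad h_B(t)\succcurlyeq h_{\Lambda^2W}(t)=\tfrac12\bigl(h_W(t)^2-h_W(t^2)\bigr).
 \]
Consequently, for $0<t<\rho$,
 \[
t^4h_B(t)^2\le2h_B(t)+h_B(\rho^2),
 \]
and $h_B(\rho^2)$ is finite. Thus $h_B(t)$ stays bounded as $t$ increases to $\rho$, and $h_B$ converges at $\rho$. It follows that $\rho<3/(5d)$. Finally, a rational series with non-negative coefficients and a finite radius of convergence has a pole at that radius, so $h_F$ is not rational.
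\end{proof}

For an algebra $N$, put $N^{(0)}=N$ and $N^{(k+1)}=N^{(k)}N^{(k)}$. The algebra $N$ is solvable if $N^{(k)}=0$ for some $k$.

\begin{theorem}\label{th:solv}
The alternator ideal of the free right alternative algebra on $d\ge2$ generators is not solvable.
\end{theorem}

\begin{proof}
It is enough to consider $d=2$. Let $N$ be the alternator ideal. By Artin's theorem, an alternative algebra with two generators is associative, so $\dim(F/N)_n\le2^n$. Call a homogeneous element of $F$ \emph{indecomposable} if its image in $Y$ is non-zero. By \eqref{eq:WE}, we have $\dim Y_n\ge\dim B_{n-2}$, and by Theorem~\ref{th:rank}, this exceeds $2^n$ for infinitely many $n$. Hence $N$ contains indecomposable elements of arbitrarily large degree.

Let $x\in X$, and let $S$ be a finite non-empty set of positive integers. We say that an element of $F$ has \emph{type} $(x,S)$ if it is equal to $x\cdot r(c_1)\cdots r(c_m)$, where the elements $c_i$ are indecomposable and have pairwise distinct degrees forming the set $S$. Non-zero elements of $Y$ of distinct degrees have a non-zero exterior product. Thus $\varphi(r(c_1)\cdots r(c_m))\ne0$, and an element of any type is non-zero by Proposition~\ref{prop:free}.

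Suppose that $a=x_1\cdot u$ and $b=x_2\cdot v$ are of types $(x_1,S)$ and $(x_2,S')$ with $S\cap S'=\varnothing$. Then $\varphi(uv^*)\ne0$, so $\mu(ab)=x_1\otimes uv^*\otimes x_2$ is not symmetric. Since $\mu^-$ vanishes on $F\circ F$, the product $ab$ is indecomposable.

We now prove by induction on $k$ that, for every $x\in X$ and every integer $M$, the space $N^{(k)}$ contains an element of type $(x,S)$ with $\min S>M$. For $k=0$, we take $xc$, where $c\in N$ is indecomposable of degree greater than $M$.

Assume the claim for $k$. Choose $a,b\in N^{(k)}$ of types $(x_1,S)$ and $(x_2,S')$ with $\min S>M$ and $\min S'>\max S$. Then $c=ab\in N^{(k+1)}\subset N^{(k)}$ is indecomposable, and $\deg c>M$. Next, choose $a'\in N^{(k)}$ of type $(x,S'')$ with $\min S''>\deg c$. The element $a'c\in N^{(k+1)}$ has type $(x,S''\cup\{\deg c\})$, which completes the induction step. In particular, $N^{(k)}\ne0$ for all $k$.
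\end{proof}

\end{document}
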